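\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\newcommand\loc{{\rm loc}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\gQ{\mathfrak{Q}}
\newcommand\gp{\mathfrak{p}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cH{{\mathcal{H}}}
\newcommand\cI{{\mathcal{I}}}
\newcommand\cK{{\mathcal{K}}}
\newcommand\cN{{\mathcal{N}}}
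\newcommand\cR{{\mathcal{R}}}
\newcommand\cS{{\mathcal{S}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\bH{{\mathbf{H}}}
\newcommand\rh{{\mathbf{h}}}
\newcommand\sB{{\mathsf{B}}}
\newcommand\sC{{\mathsf{C}}}
\newcommand\sN{{\mathsf{N}}}
\newcommand\E{{\rm{e}}}
\newcommand\I{{\rm{i}}}
\newcommand\rD{{\rm{d}}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\title[A Wiener Criterion for Glazman--Povzner--Wienholtz]{A Wiener Criterion for the Glazman--Povzner--Wienholtz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the Glazman--Povzner--Wienholtz theorem, a Schr\"odinger operator on a complete manifold or metric graph is essentially self-adjoint once it is bounded from below. We determine exactly how much spectrum near $-\infty$ this theorem tolerates. For a closed set $E\subseteq\R$, the existence of a self-adjoint extension whose spectrum near $-\infty$ lies in $E$ forces essential self-adjointness if and only if a Wiener-type series of logarithmic capacities converges. The condition is sufficient on all complete manifolds and metric graphs, and it is necessary already for smooth potentials on $\R^n$, for every $n\ge1$. We deduce that on manifolds, metric graphs and weighted graphs semiboundedness is needed only modulo the square of a relatively trace class operator, and that no larger Schatten class will do.
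\end{abstract}

\maketitle

\section{Introduction}

Most tests for the essential self-adjointness of a Schr\"odinger operator
\begin{align}\label{eq:Schr}
-\Delta+q
\end{align}
restrict the size of the potential (see \cite{bms} for a survey). There is one classical test which, apart from local regularity of $q$, refers to the spectrum alone. P.~Hartman \cite{har} and F.~Rellich \cite{rel} found that in dimension one it is enough for the operator to be bounded from below on test functions. The same statement in $\R^n$, suggested by I.M.~Glazman, was proved by A.Ya.~Povzner \cite{pov} and independently by E.~Wienholtz \cite{wie}. In view of the Friedrichs extension, it can be put as follows: \emph{if one self-adjoint extension has no spectrum near $-\infty$, then there is no other self-adjoint extension.}

This theorem has since been carried to rougher coefficients \cite{akm,cg,gmm,hm} and to other spaces. It holds on complete Riemannian manifolds \cite{bms,shu}. For weighted graphs it is due to B.~G\"uneysu, M.~Keller and M.~Schmidt \cite{gks}, the case of Jacobi matrices going back to A.~Wouk \cite{wouk}. A.~Kostenko, M.~Malamud and N.~Nicolussi \cite{kmn} proved it on complete metric graphs with distributional potentials, and derived the discrete version from the metric one. The spectral hypothesis in all these versions is still semiboundedness.

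Some hypothesis is needed, as the potential $q(x)=-|x|^4$ shows. The known results for operators which are unbounded from below use information of a different kind. Theorems in the tradition of D.B.~Sears \cite{sears} control how fast the lower bound deteriorates in space (see \cite{bms}). The uniqueness theorems of B.M.~Levitan, N.N.~Meiman and E.B.~Vul require the spectral measure to decay rapidly at $-\infty$ (see \cite{sod}). Closest to our subject is M.G.~Krein's study \cite{kre52} of the limit circle case of a Sturm--Liouville equation. There the spectrum is the zero set of an entire function, whose growth is tied to the length of the interval. This tool is missing in higher dimensions, where deficiency indices may be infinite and the extensions may have continuous spectrum or eigenvalues of infinite multiplicity.

In this paper we find the exact spectral hypothesis. Given a closed set $E\subseteq\R$, let $\wt E_k$ be the closed $\exp(-2^k)$-neighborhood in $\C$ of the set $\{t\in[1,2]\,|\,-4^kt^2\in E\}$. We call $E$ \emph{thin} if
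\begin{align}\label{eq:wiener}
\sum_{k\ge1}\frac{1}{\log(1/\capa \wt E_k)}<\infty,
\end{align}
where $\capa$ is the logarithmic capacity. We prove that a Schr\"odinger operator on a complete manifold or metric graph is essentially self-adjoint as soon as one of its self-adjoint extensions has thin spectrum. Conversely, if $E$ is not thin, then for each $n\ge1$ there is $q\in C^\infty(\R^n)$ such that \eqref{eq:Schr} is not essentially self-adjoint, although it has a self-adjoint extension with spectrum in $E\cup[-1,\infty)$. Multiplicities and spectral types play no role. To give an idea of the threshold, the set $\{-j^2(\log j)^{p}\}_{j\ge2}$ with $p\ge0$ is thin exactly when $p>2$, while some thin subsets of the negative half-line have infinite Lebesgue measure.

The criterion has a consequence which does not mention extensions. Semiboundedness may be relaxed to the inequality
\begin{align}\label{eq:introK}
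\langle(-\Delta+q)f,f\rangle\ge-c\|f\|^2-\|Kf\|^2
\end{align}
on test functions, where $K$ is of trace class with respect to the graph norm. In this form the result also passes to weighted graphs. Both main theorems of \cite{kmn} correspond to $K=0$. We also admit locally integrable weights on metric graphs, a case left open in \cite[Remark~5.4(ii)]{kmn}.

The paper is arranged as follows. Section~\ref{sec:prelim} introduces the operators and contains two auxiliary lemmas. Section~\ref{sec:thin} is devoted to thin sets and to a uniqueness theorem for functions analytic off such a set. The main result, Theorem~\ref{th:main}, is stated in Section~\ref{sec:main}, where we also prove sufficiency. Necessity is proved in Section~\ref{sec:nec}, by inverse scattering on the line and by a fixed point argument in higher dimensions. Section~\ref{sec:discr} deals with weighted graphs and Jacobi matrices. The facts we need about the Marchenko equation are proved in Appendix~\ref{app}.

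\subsection*{Notation}
Complex conjugation is written $z^\ast$, the spectrum of $A$ is $\sigma(A)$, and $\log^+=\max(\log,0)$. The letter $C$, possibly with subscripts, denotes positive constants which may change from line to line. The domain of a closed operator is regarded as a Hilbert space with the graph norm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Manifolds and metric graphs}\label{ss:cont}

We treat two settings simultaneously. In both, $X$ is a connected space with a measure $\mu$ and a path metric $\varrho$, and $\bH'$ is a densely defined symmetric operator in $L^2(X;\mu)$.

(M) $X$ is a Riemannian manifold without boundary, with volume $\mu$ and distance $\varrho$. The potential $q\in L^\infty_\loc(X)$ is real, and $\bH'$ is \eqref{eq:Schr} on $C_c^\infty(X)$. We put $\gQ[f]=\int_X(|\nabla f|^2+q|f|^2)\,\rD\mu$.

(G) $X$ is an infinite, locally finite metric graph with oriented edges and with positive weights $\mu,\nu$ such that $\mu,1/\nu\in L^1_\loc(X)$. The measure is $\mu\,\rD x$ and $\varrho$ has the length element $\sqrt{\mu/\nu}\,\rD x$. The potential is the distribution $q=Q'$, where $Q$ is real and $Q^2/\nu\in L^1_\loc(X)$. With $f^{[1]}=\nu f'-Qf$, the operator acts edgewise as
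\[
f\mapsto-\frac1\mu\big((f^{[1]})'+Qf'\big).
\]
Its maximal domain consists of the continuous $f\in L^2(X;\mu)$ such that $f$ and $f^{[1]}$ are edgewise absolutely continuous, the above expression lies in $L^2(X;\mu)$, and at each vertex the sums of the values of $f^{[1]}$ over the incoming and over the outgoing edges agree. The operator $\bH'$ is the restriction to compactly supported functions, and its adjoint is defined on the maximal domain (see \cite[\S4.5]{kmn}, and \cite{egnt} for the theory on one edge). This covers the $H^{-1}_\loc$ potentials of \cite{kmn}, in particular $\delta$-couplings $q=\sum_v\alpha(v)\delta_v$ (see \cite[Remark~4.5]{kmn}). We put $|\nabla f|=\sqrt{\nu/\mu}\,|f'|$ and $\gQ[f]=\int_X\big(\nu|f'|^2-Q\,(|f|^2)'\big)\rD x$.

In either case the \emph{minimal} operator $\bH^0$ is the closure of $\bH'$, and $\bH=(\bH')^\ast$ is the \emph{maximal} operator. The form $\gQ$ is defined on the space $H^1_c$ of compactly supported functions of finite energy. We call $X$ \emph{complete} if $(X,\varrho)$ is complete. By the Hopf--Rinow theorem, the closed balls $B_R$ around a fixed point $o\in X$ are then compact. We use only the following two properties of the operator.
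\begin{itemize}
\item[(a)] If $B_R$ is compact, there is $c_R\geq 0$ such that $\gQ[f]\ge-c_R\|f\|^2$ for all $f\in H^1_c$ supported in $B_R$.
\item[(b)] If $w\in\dom(\bH)$ and $\varphi$ is real, $\varrho$-Lipschitz and compactly supported, then $\varphi w\in H^1_c$ and
\[
\gQ[\varphi w]=\re\langle\bH w,\varphi^2w\rangle+\big\|w\,|\nabla\varphi|\big\|^2 .
\]
\end{itemize}
Property (b) is integration by parts. Property (a) is obvious in case (M). In case (G), on each edge $e$ the potential term is at most $2\|Q/\sqrt\nu\|_{L^2(e)}\|\sqrt\nu f'\|_{L^2(e)}\sup_e|f|$ in modulus. Cutting $e$ into intervals on which $\int\rD x/\nu$ is small gives
\[
\sup_e|f|^2\le\varepsilon\int_e\nu|f'|^2\rD x+C_\varepsilon\int_e\mu|f|^2\rD x
\]
for every $\varepsilon>0$. Since $B_R$ meets finitely many edges, (a) follows.

The next lemma is a standard estimate of Agmon type (cf.\ \cite{agm}).

\begin{lemma}\label{lem:decay}
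Let $X$ be complete and $0<r<R$. There is $s_0>0$, depending only on $c_R$, such that
\[
\big(\E^{(R-r)|s|/2}-1\big)\|w\|_{L^2(B_r)}\le2\|w\|
\]
whenever $|\arg s|\le\pi/8$, $|s|\ge s_0$ and $w\in\ker(\bH+s^2)$.
\end{lemma}

\begin{proof}
Let $\varphi=\max(\E^{(R-\varrho(o,\cdot))|s|/2}-1,0)$. Then $|\nabla\varphi|^2\le\frac12|s|^2(\varphi^2+1)$. Since $\re s^2\ge|s|^2/\sqrt2$, properties (a) and (b) give
\[
\Big(\frac{|s|^2}{\sqrt2}-\frac{|s|^2}{2}-c_R\Big)\|\varphi w\|^2\le\frac{|s|^2}{2}\|w\|^2 .
\]
For large $|s|$ the bracket exceeds $|s|^2/8$, and then $\|\varphi w\|\le2\|w\|$.
\end{proof}

\subsection{Weighted graphs}\label{ss:discr}

Let $\cV$ be countably infinite and $m\colon\cV\to(0,\infty)$. Let $b\colon\cV\times\cV\to[0,\infty)$ be symmetric and zero on the diagonal. The pairs with $b(u,v)>0$ are the edges of a graph, which we assume to be connected and locally finite. For $\alpha\colon\cV\to\R$, consider
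\[
(L_\alpha f)(v)=\frac1{m(v)}\Big(\sum_{u\in\cV}b(u,v)(f(v)-f(u))+\alpha(v)f(v)\Big).
\]
The minimal operator $\rh^0_\alpha$ is the closure in $\ell^2(\cV;m)$ of the restriction of $L_\alpha$ to finitely supported functions. A metric $\varrho$ on $\cV$ is \emph{intrinsic} if $\sum_ub(u,v)\varrho(u,v)^2\le m(v)$ for all $v\in\cV$.

\subsection{Almost semibounded operators}

Let $S$ be a closed, densely defined symmetric operator in a separable Hilbert space.

\begin{definition}\label{def:almost}
$S$ is \emph{almost semibounded} if there are $c\ge0$ and a trace class operator $K$ from $\dom(S)$ into some Hilbert space such that
\begin{align}\label{eq:almost}
\langle Sf,f\rangle\ge-c\|f\|^2-\|Kf\|^2,\qquad f\in\dom(S).
\end{align}
\end{definition}

It suffices to check \eqref{eq:almost} on a core. The extension constructed in the next proof is the one of von Neumann and Krein (see \cite{kre47}).

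\begin{lemma}\label{lem:almost}
$S$ is almost semibounded if and only if it has a self-adjoint extension whose spectrum below some negative number consists of eigenvalues $\lambda_j$ with $\sum_j|\lambda_j|^{-1/2}<\infty$, multiplicities being counted. Moreover, \eqref{eq:almost} implies that $S+\gamma$ is injective and has closed range for some $\gamma>c$.
\end{lemma}

\begin{proof}
If $A$ is such an extension and $-c$ is the negative number, we take for $K$ the restriction of $|A|^{1/2}\mathbf 1_{(-\infty,-c)}(A)$ to $\dom(S)$.

Conversely, assume \eqref{eq:almost}. As $S$ has at most countably many eigenvalues, $S_\gamma=S+\gamma$ is injective for some $\gamma>c$. Suppose that $\|f_i\|=1$ and $S_\gamma f_i\to0$. Then $f_i\to0$ weakly in $\dom(S)$, so $Kf_i\to0$. This contradicts $\gamma-c\le\langle S_\gamma f_i,f_i\rangle+\|Kf_i\|^2$. Hence $\cR=\ran(S_\gamma)$ is closed and $S_\gamma^{-1}\colon\cR\to\dom(S)$ is bounded.

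Let $P$ be the orthogonal projection onto $\cR$. The operator $T=PS_\gamma^{-1}$ is bounded and self-adjoint in $\cR$. It is injective, since $\dom(S)\cap\cR^\perp=\ker(S_\gamma)=\{0\}$. Thus $A_\gamma=T^{-1}\oplus0$ is self-adjoint in $\cR\oplus\cR^\perp$, and it extends $S_\gamma$ because $Pf=TS_\gamma f$ for $f\in\dom(S)$. By \eqref{eq:almost}, $\langle Tg,g\rangle\ge-\|KS_\gamma^{-1}g\|^2$ on $\cR$. By the min-max principle, the negative spectrum of $T$ consists of eigenvalues $-\tau_j$, where $\tau_j^{1/2}$ does not exceed the $j$-th singular value of $KS_\gamma^{-1}$. Therefore $A_\gamma-\gamma$ is the required extension, with $\lambda_j=-\gamma-1/\tau_j$.
\end{proof}

\section{Thin sets}\label{sec:thin}

\subsection{Capacities and polynomials}

For a closed set $E\subseteq\R$ and $k\ge1$, put
\[
E_k=\{t\in[1,2]\,|\,-(2^kt)^2\in E\},\qquad \wt E_k=\{\zeta\in\C\,|\,\dist(\zeta,E_k)\le\E^{-2^k}\}.
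\]
Note that $\capa\wt E_k<1$. We refer to \cite{ran} for logarithmic potential theory.

\begin{definition}
$E$ is \emph{thin} if \eqref{eq:wiener} holds, terms with $E_k=\emptyset$ being zero.
\end{definition}

Adding a half-line $[-c,\infty)$ to $E$ does not affect thinness. It is convenient to translate the definition into the language of polynomials. For a compact set $Y\subseteq[1,2]$ and $T\ge2$, let $d(Y,T)$ be the least degree of a monic polynomial with all zeros in $[1,2]$ whose modulus on $Y$ is at most $\E^{-T}$. The polynomials $\prod_{y\in Y}(t-y)$, the powers of $t-3/2$, and the powers of an extremal polynomial show that
\begin{align}\label{eq:d}
d(Y,T)\le\#Y,\qquad d(Y,T)\le2T,\qquad d(Y,mT)\le m\,d(Y,T)
\end{align}
for all integers $m\ge1$.

\begin{lemma}\label{lem:cap}
Let $Y\ne\emptyset$ and $N=d(Y,T)$, and let $\wt Y$ be the closed $\E^{-T}$-neighborhood of $Y$ in $\C$.
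\begin{itemize}
\item[(i)] There are $t_1,\dots,t_N\in Y$ such that $\prod_{i\ne j}|t_i-t_j|>\E^{-T}$ for each fixed $j$.
\item[(ii)] If $T$ exceeds an absolute constant, then the polynomial $P$ in the definition of $d(Y,T)$ satisfies $|P|\le\E^{-T/2}$ on $\wt Y$, and
\[
\frac N{2T}\le\frac1{\log(1/\capa\wt Y)}\le\frac{2N}T .
\]
\end{itemize}
In particular, $E$ is thin if and only if $\sum_k2^{-k}d(E_k,2^k)<\infty$.
\end{lemma}

\begin{proof}
(i) Take Fekete points, that is, maximize $\prod_{i<j}|t_i-t_j|$ over $Y^N$. The maximum is positive because $N\le\#Y$. The polynomial $\prod_{i\ne j}(t-t_i)$ attains its maximal modulus on $Y$ at $t_j$, and this maximum exceeds $\E^{-T}$ by the minimality of $N$.

(ii) On $\wt Y$ we have $|P'|\le N(1+\E^{-T})^{N-1}$. As $N\le2T$, it follows that $|P|\le\E^{-T/2}$ on $\wt Y$ for large $T$. The upper bound now follows from $(\capa\wt Y)^N\le\max_{\wt Y}|P|$ (see \cite[Theorem~5.5.4]{ran}). Next, estimating the energy of the uniform probability measure on the $N$ circles $|\zeta-t_j|=\E^{-T}$, we get
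\begin{align}\label{eq:energy}
\log\frac1{\capa\wt Y}\le\frac TN+\frac1{N^2}\sum_{j}\sum_{i\ne j}\log\frac1{|t_i-t_j|}.
\end{align}
By (i), the right-hand side is at most $2T/N$.
\end{proof}

\begin{example}\label{ex:thin}
(i) Let $E=\{-\kappa_j^2\}$ with $0<\kappa_1<\kappa_2<\dots$. If $\sum_j1/\kappa_j<\infty$, then $E$ is thin by the first bound in \eqref{eq:d}.

(ii) The converse holds if $\kappa_{j+1}-\kappa_j\ge\delta>0$. Indeed, if $t_1<\dots<t_N$ are all the points of $E_k$, then
\[
\prod_{i\ne j}|t_i-t_j|\ge(2^{-k}\delta)^{N-1}(j-1)!\,(N-j)!\ge\E^{-2^{k+1}/\delta}.
\]
Since \eqref{eq:energy} is valid for any $N$ distinct points of $Y$, the $k$-th term of \eqref{eq:wiener} is at least $2^{-k}N/(1+2/\delta)$.

(iii) The union of the intervals $[-\E^{j^2}-\E^{j^2/2},-\E^{j^2}]$, $j\ge1$, is thin, since the $j$-th interval contributes $O(j^{-2})$ to \eqref{eq:wiener}.
\end{example}

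\subsection{A uniqueness theorem}

\begin{proposition}\label{prop:uniq}
Let $E\supseteq[0,\infty)$ be closed and thin. Let $g$ be analytic in $\C\setminus E$ with
\begin{align}\label{eq:gbound}
|g(z)|\le C\,\frac{1+|z|}{\dist(z,E)}.
\end{align}
If $g(-s^2)=O(\E^{-a|s|})$ for every $a>0$ as $s\to\infty$ along the rays $\arg s=\pm\pi/8$, then $g\equiv0$.
\end{proposition}

\begin{proof}
Fix $k_0\geq 1$ such that Lemma~\ref{lem:cap}(ii) applies to $T\ge2^{k_0}$. For $k\ge k_0$, let $P_k$ be the polynomial in the definition of $d(E_k,2^k)$. List the zeros of all $P_k(2^{-k}s)$, with multiplicity, as $(\zeta_i)$. Thinness gives $\sum_i1/\zeta_i<\infty$, so
\[
\cB(s)=\prod_i\frac{\zeta_i-s}{\zeta_i+s}
\]
is a Blaschke product in $\re s>0$. For $s\in2^k\wt E_k$ we have $|\cB(s)|\le|P_k(2^{-k}s)|\le\E^{-2^{k-1}}$ and $\re s\le3\cdot2^k$. Thus
\begin{align}\label{eq:Bsmall}
|\E^s\cB(s)^6|\le1\quad\text{on}\quad\cN:=\bigcup_{k\ge k_0}2^k\wt E_k .
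\end{align}
On the two rays, $\log|(\zeta_i+s)/(\zeta_i-s)|\le C|s|\zeta_i/(|s|^2+\zeta_i^2)$. By dominated convergence,
\begin{align}\label{eq:Blarge}
\log|\cB(s)|=o(|s|),\qquad s\to\infty,\quad\arg s=\pm\pi/8 .
\end{align}

Put $x_0=2^{k_0+1}$, $\Pi=\{\re s>x_0\}$ and $\Omega=\Pi\setminus\cN$. We claim that
\begin{align}\label{eq:dist}
\dist(-s^2,E)\ge\E^{-2\re s},\qquad s\in\overline\Omega .
\end{align}
For real $\xi$ we have $|s^2+\xi^2|\ge(\re s)^2\ge1$. If $-\kappa^2\in E$ with $\kappa>0$, then $|s^2-\kappa^2|\ge|s-\kappa|$, and this is at least $1$ unless $2^{k_0}\le\kappa\le2\re s$. In the latter case $\kappa\in2^kE_k$ for some $k\ge k_0$ with $2^k\le2\re s$, so $|s-\kappa|\ge\E^{-2^k}\ge\E^{-2\re s}$. This proves \eqref{eq:dist}.

Consequently $h(s)=s^{-2}\E^{-2s}g(-s^2)$ satisfies $|h|\le C_0$ on $\overline\Omega$ for some $C_0>0$. For an integer $m\ge1$, consider
\[
h_m(s)=h(s)\big(\E^{s-x_0}\cB(s)^6\big)^m .
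\]
By \eqref{eq:Bsmall}, $|h_m|\le C_0$ on $\partial\Omega$. Hence $u_m=\log^+(|h_m|/C_0)$, extended by zero, is subharmonic in $\Pi$, continuous on $\overline\Pi$ and zero on $\partial\Pi$. Moreover, $u_m(s)\le m|s|$, and by hypothesis $u_m$ is bounded on the two rays. These rays cut $\Pi$ into three parts, each lying in a sector of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle $u_m$ is bounded in each part. It is therefore bounded in $\Pi$, and so $u_m\equiv0$.

We have shown that $|h_m|\le C_0$ on $\Omega$ for all $m$. By \eqref{eq:Blarge}, $|\E^{s-x_0}\cB(s)^6|>1$ far out on both rays. Letting $m\to\infty$, we see that $h$ vanishes there. Hence $g$ vanishes in both half-planes.
\end{proof}

\subsection{Sequences in sets which are not thin}

The last condition in the next lemma says that the sequence has zero index of condensation in the sense of V.~Bernstein \cite{ber}.

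\begin{lemma}\label{lem:select}
If $E$ is not thin, there are numbers $8\le\kappa_1<\kappa_2<\dots$ such that $-\kappa_j^2\in E$ and
\begin{align}\label{eq:seq}
\sum_j\frac1{\kappa_j}=\infty,\qquad\#\{j\,|\,\kappa_j\le r\}=o(r),\qquad\sum_{i\ne j}\log^+\frac{\kappa_j}{2|\kappa_i-\kappa_j|}=o(\kappa_j).
\end{align}
\end{lemma}

\begin{proof}
Choose integers $1\le m_k\le2^{k-1}$ which tend to infinity so slowly that $\sum_k2^{-k}d(E_k,2^k)/m_k=\infty$. Put $N_k=d(E_k,2^k/m_k)$. By \eqref{eq:d}, $\sum_k2^{-k}N_k=\infty$ and $N_k=o(2^k)$. Keep only the indices $k\ge3$ in one residue class modulo $3$ over which the series still diverges. For each of them take the $N_k$ points of $E_k$ given by Lemma~\ref{lem:cap}(i) with $T=2^k/m_k$, and multiply them by $2^k$. The resulting sequence has the first two properties. If $\kappa_j$ belongs to the $k$-th group, then only points of the same group contribute to the last sum. That sum is therefore at most $2^k/m_k$.
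\end{proof}

\section{The Wiener criterion on manifolds and metric graphs}\label{sec:main}

We can now state the central theorem.

\begin{theorem}\label{th:main}
Let $E\subseteq\R$ be closed and let $n\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is thin.
\item[(ii)] Let $X$ be any complete manifold or metric graph and $q$ any potential as in Section~\ref{ss:cont}. If $\bH^0$ has a self-adjoint extension $A$ with $\sigma(A)\subseteq E\cup[-c,\infty)$ for some $c\ge0$, then $\bH^0$ is self-adjoint.
\item[(iii)] The implication in {\rm(ii)} holds for $X=\R^n$ and all real $q\in C^\infty(\R^n)$.
\end{itemize}
\end{theorem}

The Glazman--Povzner--Wienholtz theorem is statement (ii) for $E=\emptyset$. We record two consequences before giving the proof.

\begin{corollary}\label{cor:blaschke}
Let $X$ be complete and suppose that $\bH^0$ is not self-adjoint. Then no self-adjoint extension $A$ of $\bH^0$ has thin spectrum. In particular,
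\[
\sum_{\lambda\in\sigma(A),\ \lambda<-c}|\lambda|^{-1/2}=\infty
\]
for every $c>0$, where each point of the spectrum is counted only once.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $E=\sigma(A)$, and use Example~\ref{ex:thin}(i).
\end{proof}

\begin{corollary}\label{cor:almost}
If $X$ is complete and $\bH^0$ is almost semibounded, then $\bH^0$ is self-adjoint.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:almost} with Corollary~\ref{cor:blaschke}.
\end{proof}

\begin{remark}
For a scalar Sturm--Liouville equation, the divergence of the series in Corollary~\ref{cor:blaschke} belongs to the circle of ideas of \cite{kre52}, and we claim no novelty for it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\Rightarrow$(ii). We may replace $E$ by $E\cup[-c,\infty)$. Let $z_0=\pm\I$ and $w\in\ker(\bH-z_0)$. We must show that $w=0$. Since $A\subseteq\bH$, the vectors
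\begin{align}\label{eq:wz}
w_z=w+(z-z_0)(A-z)^{-1}w,\qquad z\in\C\setminus E,
\end{align}
satisfy $\bH w_z=zw_z$. Fix $f\in L^2(X;\mu)$ supported in some ball $B_r$, and put $g(z)=\langle w_z,f\rangle$. This function is analytic in $\C\setminus E$ and obeys \eqref{eq:gbound}. If $\arg s=\pm\pi/8$, then $\dist(-s^2,\R)=|s|^2/\sqrt2$, so $\|w_{-s^2}\|$ stays bounded as $s\to\infty$. Lemma~\ref{lem:decay}, with $R$ arbitrarily large, shows that $g(-s^2)=O(\E^{-a|s|})$ on these rays for every $a$. By Proposition~\ref{prop:uniq}, $\langle w,f\rangle=g(z_0)=0$. As $f$ was arbitrary, $w=0$.

The implication (ii)$\Rightarrow$(iii) is trivial. If $E$ is not thin, take the sequence of Lemma~\ref{lem:select}. Then Proposition~\ref{prop:line} (for $n=1$) and Proposition~\ref{prop:Rn} (for $n\ge2$) below show that (iii) fails.
\end{proof}

\begin{remark}\label{rem:main}
We add two comments on the scope of these results.
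\begin{itemize}
\item[(i)] Like semiboundedness, the hypothesis can be tested on bounded pieces of $X$. Let $E\supseteq[0,\infty)$ be thin. Suppose that for every $R$ there is a self-adjoint operator $A_R$ in $L^2(X;\mu)$ with $\sigma(A_R)\subseteq E$ which extends the restriction of $\bH'$ to functions supported in $B_R$. For instance, $A_R$ may be the Dirichlet realization on some bounded neighborhood of $B_R$, extended by zero. Then $\bH^0$ is self-adjoint. Indeed, by Montel's theorem $(A_R-z)^{-1}w$ converges weakly along a sequence $R\to\infty$ to an analytic function $v_z$. It satisfies $(\bH-z)v_z=w$ and $\|v_z\|\le\|w\|/\dist(z,E)$, so it can replace $(A-z)^{-1}w$ in \eqref{eq:wz}.
\item[(ii)] The series in Corollary~\ref{cor:blaschke} may diverge as slowly as one wishes. Let $0>\lambda_1\ge\lambda_2\ge\dots$ with $\sum_j|\lambda_j|^{-1/2}=\infty$. By Cauchy's condensation test and Example~\ref{ex:thin}(ii), the set $\{-(|\lambda_j|^{1/2}+j)^2\}$ is not thin. Section~\ref{sec:nec} then yields a non-self-adjoint $\bH^0$ on $\R^n$ with a self-adjoint extension whose spectrum below $-1$ consists of simple eigenvalues, the $j$-th of them lying below $\lambda_j$. Taking $\lambda_j=-j^2$, we see that Corollary~\ref{cor:almost} fails if the trace class is replaced by any Schatten class with exponent $p>1$.
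\end{itemize}
\end{remark}

\section{Operators with prescribed negative spectrum}\label{sec:nec}

\subsection{The line}

Let $7\le\kappa_1<\kappa_2<\dots$ satisfy \eqref{eq:seq}. In the space
\[
\cH=L^2\big((0,\infty);\tfrac{\rD\xi}{2\pi}\big)\oplus\ell^2
\]
let $M$ be the self-adjoint operator of multiplication by $\xi^2\oplus(-\kappa_j^2)_{j\ge1}$.

\begin{proposition}\label{prop:line}
There is a real $V\in C^\infty(\R)$ such that $-\rD^2/\rD x^2+V$ is not essentially self-adjoint on $C_c^\infty(\R)$ and has a self-adjoint extension $A$ unitarily equivalent to $M$.
\end{proposition}

\begin{proof}
We solve an inverse scattering problem with bound states $-\kappa_j^2$ and a unimodular reflection coefficient $\theta^2$. Here $\theta$ is a product of the kind used by W.H.J.~Fuchs \cite{fuchs} in approximation theory. The proof has four steps.

(i) \emph{The function $\theta$.} Put
\[
\beta(\zeta)=\E^{-2\zeta}\,\frac{1+\zeta}{1-\zeta},\qquad\theta_N(s)=\prod_{j\le N}\beta(s/\kappa_j),\qquad\theta(s)=\prod_{j\ge1}\beta(s/\kappa_j).
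\]
Since $\beta(\zeta)=1+O(\zeta^3)$ and $\sum_j\kappa_j^{-2}<\infty$, the function $\theta$ is meromorphic. It is real on $\R$ and unimodular on $\I\R$. Its poles are the points $\kappa_j$. They are simple, and we denote the residues by $r_j\in\R\setminus\{0\}$.

For $\zeta=x+\I y$ with $0\le x\le|y|$ we have
\[
\partial_x\log|\beta(\zeta)|=2\,\frac{\re\zeta^2-|\zeta|^4}{|1-\zeta^2|^2}\le0,
\]
and hence $|\beta(\zeta)|\le1$. Also, $|\beta(\zeta)|\le\E^{-\re\zeta}$ if $\re\zeta\ge0$ and $|\zeta|\ge3$. Writing $\ell(r)=\sum_{\kappa_j\le r/3}1/\kappa_j$, which tends to infinity with $r$, we obtain
\begin{align}\label{eq:theta}
|\theta(s)|\le\E^{-\ell(|s|)\re s},\qquad\pi/4\le|\arg s|\le\pi/2 .
\end{align}
For $x>0$, $x\neq 1$, one has $\log^+|\beta(x)|\le C\min(x^2,1)+\log^+\frac{x}{2|1-x|}$. The last two conditions in \eqref{eq:seq} therefore give
\[
\sum_{i\ne j}\log^+|\beta(\kappa_j/\kappa_i)|=o(\kappa_j).
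\]
The residue of $\beta(s/\kappa_j)$ at $\kappa_j$ is $-2\E^{-2}\kappa_j$. Let $r_{j,N}$ be the residue of $\theta_N$ at $\kappa_j$. It follows that, uniformly in $N$,
\begin{align}
|r_j|+|r_{j,N}|&\le\E^{-\kappa_j\ell(\kappa_j)+o(\kappa_j)},&&j\le N,\label{eq:res1}\\
|r_j/\theta_N(\kappa_j)|&\le\E^{o(\kappa_j)},&&j>N.\label{eq:res2}
\end{align}

(ii) \emph{The potential.} Let $L^2_-=\bigcup_aL^2(-\infty,a)\subset L^2(\R)$. For $f\in L^2_-$ put $\wh f(s)=\int f(x)\E^{sx}\rD x$, $\re s\ge0$, and
\[
Jf=\big((\theta\wh f\,)(\I\xi)+(\theta\wh f\,)(-\I\xi)\big)\oplus\big(r_j\wh f(\kappa_j)\big)_{j\ge1}.
\]
By \eqref{eq:res1}, $J$ is bounded from each $L^2(-\infty,a)$ to $\cH$. It is injective, because $\E^{-as}\wh f$ belongs to the Hardy space of the right half-plane and $(\kappa_j)$ violates the Blaschke condition. For $f\in C_c^\infty(\R)$, Plancherel's theorem gives
\[
\|Jf\|^2=\|f\|^2+\frac1{2\pi\I}\int_{\I\R}\theta(s)^2\wh f(s)\wh{f^\ast}(s)\,\rD s+\sum_jr_j^2|\wh f(\kappa_j)|^2 .
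\]
By \eqref{eq:theta} we may move the path of integration to the boundary $\Gamma$ of the region $\{|\arg s|<\pi/4,\ \re s>1\}$, oriented upwards. Thus
\begin{align}\label{eq:J}
\|Jf\|^2=\|f\|^2+\iint F(x+y)f(x)f(y)^\ast\,\rD x\,\rD y,
\end{align}
where
\[
F(x)=\frac1{2\pi\I}\int_\Gamma\theta(s)^2\E^{sx}\,\rD s+\sum_jr_j^2\E^{\kappa_jx}.
\]
By \eqref{eq:theta} and \eqref{eq:res1}, $F$ is real and smooth, and it is $O(\E^x)$ as $x\to-\infty$ together with each of its derivatives. Identity \eqref{eq:J} extends to $L^2_-$ by continuity. So Theorem~\ref{th:march} applies. Let $V$, $\phi(x,s)$ and $W$ be as in that theorem, and let $\bH'=-\rD^2/\rD x^2+V$ on $C_c^\infty(\R)$.

The operator $U=JW$ extends to an isometry from $L^2(\R)$ into $\cH$. For $f\in C_c^\infty(\R)$ we have $\wh{Wf}(s)=\int f(x)\phi(x,s)\,\rD x$. Integration by parts gives
\begin{align}\label{eq:intertw}
\wh{W\bH'f}(s)=-s^2\,\wh{Wf}(s),\qquad\text{and hence}\qquad U\bH'f=MUf .
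\end{align}

(iii) \emph{$U$ is onto.} As $W$ is a bijection of $L^2_-$, we have to show that $J(L^2_-)$ is dense. Let $\chi\in C_c^\infty(-\infty,0)$, so that $\wh\chi(\kappa_j)=O(\E^{-\varepsilon\kappa_j})$ for some $\varepsilon>0$. The function $1/\theta_N$ is a finite Blaschke product multiplied by $\E^{a_Ns}$, where $a_N=2\sum_{j\le N}1/\kappa_j$. By the Paley--Wiener theorem, $\wh\chi/\theta_N=\wh{f_N}$ for some $f_N\in L^2_-$.

On $\I\R$ the quotient $\theta/\theta_N$ is unimodular and tends to $1$. So the first component of $Jf_N$ converges to $\wh\chi(\I\xi)+\wh\chi(-\I\xi)$. In the second component the entries with $j\le N$ vanish, and by \eqref{eq:res2} the others are $O(\E^{-\varepsilon\kappa_j/2})$ uniformly in $N$. So the second component tends to zero. Since the cosine transforms of such $\chi$ are dense in $L^2(0,\infty)$, the closure of $J(L^2_-)$ contains the first summand of $\cH$.

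Now fix $i$ and repeat the argument with $\wh\chi(s)/((s-\kappa_i)\theta_N(s))$, $N\ge i$. This time the second component converges to $\wh\chi(\kappa_i)$ times the $i$-th unit vector, because $r_{i,N}\to r_i$. We may choose $\chi$ with $\wh\chi(\kappa_i)\neq0$, so the closure contains $\ell^2$ as well. Thus $U$ is unitary, and by \eqref{eq:intertw} the operator $A=U^{-1}MU$ is a self-adjoint extension of $\bH'$.

(iv) \emph{$C_c^\infty(\R)$ is not a core for $A$.} The functional
\[
\Phi\big(u\oplus(u_j)\big)=\frac1{2\pi}\int_0^\infty u(\xi)\,\rD\xi+\sum_ju_j
\]
is nonzero and continuous on $\dom(M)$. Let $f\in C_c^\infty(\R)$ and $g=\wh{Wf}$. By Theorem~\ref{th:march}(ii) and \eqref{eq:intertw}, $|g(s)|\le C(1+|s|)^{-2}\E^{a\re s}$ in $\re s\ge0$ for some $a$. Since $a_N\to\infty$, for large $N$ we may close the contour to the right and get
\[
\frac1{2\pi\I}\int_{\I\R}\theta_N(s)g(s)\,\rD s+\sum_{j\le N}r_{j,N}\,g(\kappa_j)=0 .
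\]
By \eqref{eq:res1} and dominated convergence, the limit $N\to\infty$ gives $\Phi(Uf)=0$. Hence $C_c^\infty(\R)$ is not dense in $\dom(A)$.
\end{proof}

\subsection{Higher dimensions}

The potential $V(x_1)$ is of no use in $\R^n$, because the free transversal motion fills the gaps in the spectrum. We therefore confine the transversal motion by an oscillator of rapidly growing frequency. This moves the eigenvalues slightly, and a fixed point argument returns them to their places.

\begin{proposition}\label{prop:Rn}
Let $n\ge2$ and let $8\le\kappa_1<\kappa_2<\dots$ satisfy \eqref{eq:seq}. There is a real $q\in C^\infty(\R^n)$ such that $-\Delta+q$ is not essentially self-adjoint on $C_c^\infty(\R^n)$ and has a self-adjoint extension whose spectrum in $(-\infty,-1]$ consists of the simple eigenvalues $-\kappa_j^2$.
\end{proposition}

\begin{proof}
(i) \emph{A compact family on the line.} Put $\delta_j=\frac1{10}\min(1,\min_{i\ne j}|\kappa_i-\kappa_j|)$. By \eqref{eq:seq}, $1/\delta_j=\E^{o(\kappa_j)}$. Consider the cube
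\[
\cK=\prod_j[\kappa_j-\delta_j,\kappa_j+\delta_j]
\]
with the product topology. Each $t=(t_j)\in\cK$ has $|t_i-t_j|\ge\frac45|\kappa_i-\kappa_j|$, so it satisfies \eqref{eq:seq} uniformly in $t$. Let $F_t$, $V_t$, $U_t$, $A_t$ be the objects constructed from $t$ in Proposition~\ref{prop:line}.

The bounds \eqref{eq:theta} and \eqref{eq:res1} are uniform on $\cK$. By dominated convergence, $F_t$ is continuous in $t$ with respect to the seminorms \eqref{eq:semi}. By Theorem~\ref{th:march}(iii), $V_t(x)$ is jointly continuous in $(t,x)$. For $f\in C_c^\infty(\R)$, the components of $U_tf$ are pointwise continuous in $t$, and $\|U_tf\|$ is constant. Hence $U_t$ and $U_t^{-1}$ are strongly continuous, and $A_t$ is continuous in the strong resolvent sense.

Let $I_l=[l,l+1]$ for $l\in\Z$, and
\[
Z_t=\{z\in\C\,|\,\re z\le-1,\ |z+t_j^2|\ge\delta_j\text{ for all }j\}.
\]
The closed discs $|z+t_j^2|\le\delta_j$ are disjoint, and $Z_t$ contains $-1$ and $-1\pm\I$. We claim that there are constants $C_l$, independent of $t\in\cK$ and $z\in Z_t$, such that
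\begin{align}\label{eq:loc}
\|f\|_{H^1(I_l)}\le C_l\big\||A_t-z|^{1/2}f\big\|,\qquad f\in\dom(|A_t|^{1/2}).
\end{align}
Since $V_t$ is locally bounded uniformly in $t$, restriction to $I_l$ is uniformly bounded from $L^2(\R)$ to $L^2(I_l)$ and from $\dom(A_t)$ to $H^2(I_l)$. Interpolation gives \eqref{eq:loc} on the spectral subspace of $[0,\infty)$, where $|A_t-z|\ge A_t+1$. Next, let $\psi_j$ be the normalized eigenfunction for $-t_j^2$. Lemma~\ref{lem:decay} and the differential equation give $\|\psi_j\|_{H^1(I_l)}\le C_l\E^{-\kappa_j}$. Therefore
\[
\Big\|\sum_jc_j\psi_j\Big\|^2_{H^1(I_l)}\le C_l^2\sum_j\delta_j^{-1}\E^{-2\kappa_j}\sum_j\delta_j|c_j|^2 .
\]
The first series on the right converges, and \eqref{eq:loc} follows. Enlarging $C_l$, we may also assume that
\begin{align}\label{eq:locw}
\|w\|_{H^1(I_l)}\le C_l\|w\|\quad\text{if}\quad w\in L^2(\R),\ \ -w''+V_tw=(-1+\I)w .
\end{align}
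The constants $C_l$ are fixed from now on.

(ii) \emph{The potential.} Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$. In $L^2(\R^{n-1})$ consider the oscillator $\sN=-\Delta_y+|y|^2-(n-1)$ and the antisymmetric operator $D=y\cdot\nabla_y+\frac{n-1}2$. Let $\varphi_0$ be the normalized positive ground state of $\sN$, and let $P^\perp$ be the projection onto its orthogonal complement. Then $\sN\varphi_0=0$, $\sN\ge2P^\perp$ and $D\varphi_0\perp\varphi_0$. For a smooth function $\omega(x)\ge1$, to be chosen below, put $a=\omega'/(2\omega)$ and
\[
q_t(x,y)=V_t(x)+\omega(x)^2|y|^2-(n-1)\omega(x)-a(x)^2\|D\varphi_0\|^2 .
\]
The unitary map $u\mapsto\omega^{(n-1)/4}u(x,\omega^{1/2}y)$ preserves $C_c^\infty(\R^n)$. It transforms $-\Delta+q_t$ into $L+V_t$, where
\[
L=-(\partial_x+aD)^2+\omega\sN-a^2\|D\varphi_0\|^2 .
\]
For functions $f$ of $x$ alone,
\begin{align}\label{eq:block}
L(f\varphi_0)=-f''\varphi_0+\sC f,\qquad\sC f=-(2af'+a'f)D\varphi_0-a^2fP^\perp D^2\varphi_0 .
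\end{align}
Put $G=\omega^{-1/2}\sC$. If $\omega=h^{-4}$, the coefficients of $G$ are quadratic forms in $h,h',h''$, and $a^2/\omega=4(hh')^2$. Taking for $h>0$ a sum of integer translates of a bump function with small positive coefficients, we can make $h,h',h''$ as small as we please on each $I_l$. We choose $h$, independently of $t$, so that $\omega\geq 1$, $a^2\|D\varphi_0\|^2\le\omega$ and
\begin{align}\label{eq:small}
\sup_{t\in\cK}\sup_{I_l}\frac{|V_t|}\omega\le\frac{2^{-|l|}}{10},\qquad\|Gf\|_{L^2(I_l\times\R^{n-1})}\le\frac{2^{-|l|}}{10\,C_l}\|f\|_{H^1(I_l)} .
\end{align}

(iii) \emph{The extension.} We use a form sum of pseudo-Friedrichs type (cf.\ \cite[\S VI.3.4]{kato}). Decompose $u\in L^2(\R^n)$ as $u=f\varphi_0+v$ with $v=P^\perp u$. Let $\cS$ be the space of Schwartz functions on $\R^n$ with bounded support in $x$. On $P^\perp\cS$ we have $P^\perp LP^\perp\ge\omega$. Let $\sB$ be the Friedrichs extension of this operator, and put
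\[
A_t^0=A_t\oplus\sB,\qquad\Lambda=\Lambda_{t,z}=|A_t^0-z|^{1/2},\qquad z\in Z_t .
\]
The space $\cH_+=\dom(\Lambda)$ does not depend on $z$. Let $\cH_-\supset L^2(\R^n)$ be its dual. By \eqref{eq:loc} and \eqref{eq:small}, $\|Gf\|\le\frac15\|\Lambda(f\varphi_0)\|$. Also $\|\omega^{1/2}v\|\le\|\Lambda v\|$. Hence the symmetric form
\[
\gp_t[u]=2\re\langle Gf,\omega^{1/2}v\rangle+\int V_t|v|^2,\qquad u\in\cH_+,
\]
satisfies $|\gp_t[u]|\le\frac12\|\Lambda u\|^2$. For $\tau\in[0,1]$ we therefore have, as maps from $\cH_+$ to $\cH_-$,
\begin{align}\label{eq:fact}
A_t^0+\tau\gp_t-z=\Lambda(\Theta+\tau Y)\Lambda ,
\end{align}
where $\Theta=(A_t^0-z)\Lambda^{-2}$ is unitary and $\|Y\|\le\frac12$. So \eqref{eq:fact} is bijective for every $z\in Z_t$. It follows that the part of $A_t^0+\tau\gp_t$ in $L^2(\R^n)$ is self-adjoint and has $Z_t$ in its resolvent set. For $\tau=1$ we denote this operator by $\wt A_t$. By \eqref{eq:block} and integration by parts, $\wt A_t$ extends $L+V_t$ on $\cS\supset C_c^\infty(\R^n)$.

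The Riesz projection for the circle $|z+t_j^2|=\delta_j$ is norm continuous in $\tau$ and has rank one for $\tau=0$. Hence the spectrum of $\wt A_t$ in $(-\infty,-1]$ consists of simple eigenvalues $\lambda_j(t)$, one for each $j$, and
\begin{align}\label{eq:window}
|\lambda_j(t)+t_j^2|<\delta_j .
\end{align}

(iv) \emph{Failure of essential self-adjointness.} Let $z=-1+\I$. By Proposition~\ref{prop:line} there is $w$ as in \eqref{eq:locw} with $\|w\|=1$. By \eqref{eq:small}, $\|Gw\|\le\frac15$, so $\sC w\in\cH_-$ and $\|\Lambda^{-1}\sC w\|\le\frac15$. Since $\Lambda\ge1$, it follows from \eqref{eq:fact} that $u=(A_t^0+\gp_t-z)^{-1}\sC w$ has norm at most $\frac25$. In the sense of distributions, $L+V_t-z$ maps both $u$ and $w\varphi_0$ to $\sC w$. So $w\varphi_0-u$ is a nonzero element of a deficiency space. This holds for every $t\in\cK$.

(v) \emph{The choice of $t$.} We first show that $(\wt A_t+1)^{-1}$ is strongly continuous in $t$. Use \eqref{eq:fact} with $z=-1$ and write $\Lambda_t=\Lambda_{t,-1}$. The operators $\Lambda_t^{-1}$ and $\Theta$ are strongly continuous by step (i) and \cite[Theorem~VIII.20]{rs}. The diagonal part of $Y$ is norm continuous by \eqref{eq:small}. It remains to consider the uniformly bounded operators $G\Lambda_t^{-1}$ on $L^2(\R)$ and their adjoints.

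The adjoints are strongly continuous, as one sees by applying them to test functions. Next let $g\in L^2(\R)$, $t\to t^0$, and $f_t=\Lambda_t^{-1}(A_t+1)^{-1}g$. Both $f_t$ and $A_tf_t$ converge in $L^2(\R)$, so $f_t\to f_{t^0}$ in $H^2_\loc(\R)$. By \eqref{eq:loc} and \eqref{eq:small}, $Gf_t\to Gf_{t^0}$. Now $(A_t+1)^{-1}g\to(A_{t^0}+1)^{-1}g$, and these limits form a dense set. Hence $G\Lambda_t^{-1}$ is strongly continuous as well.

Under strong resolvent convergence every point of the limiting spectrum is a limit of spectral points \cite[Theorem~VIII.24]{rs}. Together with \eqref{eq:window}, this shows that each $\lambda_j$ is continuous on $\cK$. By \eqref{eq:window} again, the continuous map
\[
t\mapsto\big(\kappa_j+t_j-|\lambda_j(t)|^{1/2}\big)_{j\ge1}
\]
sends $\cK$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $t$. There $\lambda_j(t)=-\kappa_j^2$ for all $j$, and $q=q_t$ is the required potential.
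\end{proof}

\section{Almost semibounded operators on weighted graphs}\label{sec:discr}

Lemma~\ref{lem:decay} has no counterpart for difference operators. Nevertheless, Corollary~\ref{cor:almost} can be transferred to weighted graphs. The following theorem contains \cite[Theorem~6.1]{kmn}.

\begin{theorem}\label{th:discr}
Let $(\cV,m;b)$ be as in Section~\ref{ss:discr}, and suppose that $\cV$ is complete in an intrinsic metric $\varrho$ which generates the discrete topology. If $\rh^0_\alpha$ is almost semibounded, then it is self-adjoint.
\end{theorem}

\begin{proof}
We attach a metric graph to $(\cV,m;b)$, following \cite{ekmn,folz,kmn}, and show that it inherits the inequality \eqref{eq:almost}. By Lemma~\ref{lem:almost}, after adding a multiple of $m$ to $\alpha$, we may assume that \eqref{eq:almost} holds for $\rh^0_\alpha$ with $c=0$ and that $\rh^0_\alpha$ is injective with closed range.

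(i) \emph{The metric graph.} Join each pair of neighbors $u,v$ by an edge of length $p(u,v)=\min(1,\varrho(u,v))$, with constant weights $\mu=\nu=b(u,v)p(u,v)$. At each vertex $v$ add a loop of length $1$ with $\mu=\nu=m(v)$. Let $X$ be the resulting metric graph, and let $\bH'$ correspond to $q=\sum_v\alpha(v)\delta_v$.

An infinite path without repeated vertices has infinite length. Otherwise its vertices would form a non-convergent Cauchy sequence in $(\cV,\varrho)$. By K\"onig's lemma, every ball in $X$ therefore contains finitely many vertices. So $X$ is complete.

For $g\in\ell^2(\cV;m)$ let $\cI g$ be the edgewise affine interpolation of $g$. It is constant on the loops. Since $\varrho$ is intrinsic, $\|g\|^2\le\|\cI g\|^2\le2\|g\|^2$.

(ii) \emph{The restriction to the vertices.} For $f\in\dom(\bH')$ put $Tf=f|_\cV$. The function $f-\cI Tf$ vanishes at the vertices, and its second derivative on each edge is $-\bH'f$. The edges have length at most $1$, so $\|f-\cI Tf\|\le\|\bH'f\|$. Hence $\|Tf\|\le\|f\|+\|\bH'f\|$. Integration by parts gives
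\begin{align}\label{eq:trace}
\langle\bH'f,\cI g\rangle=\langle\rh^0_\alpha Tf,g\rangle,\qquad g\in\ell^2(\cV;m).
\end{align}
Thus $T$ extends to a bounded operator from $\dom(\bH^0)$ to $\dom(\rh^0_\alpha)$, and $\rh^0_\alpha T=\cI^\ast\bH^0$. The extension is still the restriction to $\cV$, since convergence in $\dom(\bH^0)$ implies pointwise convergence.

Among functions with given values at the vertices, the edgewise affine one has the least energy. Therefore
\[
\langle\bH'f,f\rangle=\gQ[f]\ge\gQ[\cI Tf]=\langle\rh^0_\alpha Tf,Tf\rangle\ge-\|KTf\|^2 .
\]
As $KT$ is of trace class, $\bH^0$ is self-adjoint by Corollary~\ref{cor:almost}.

(iii) \emph{Conclusion.} Let $g\perp\ran(\rh^0_\alpha)$. By \eqref{eq:trace}, $\cI g\in\ker(\bH)=\ker(\bH^0)$. Then $g=T\cI g\in\ker(\rh^0_\alpha)=\{0\}$. So the symmetric operator $\rh^0_\alpha$ is surjective, and hence self-adjoint.
\end{proof}

We close with the case of a Jacobi matrix with real diagonal entries $a_j$ and off-diagonal entries $-b_j<0$, $j\ge0$. Wouk's test \cite{wouk} says that such a matrix is essentially self-adjoint if it is semibounded and $\sum_jb_j^{-1/2}=\infty$.

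\begin{corollary}\label{cor:jacobi}
Suppose that $\sum_jb_j^{-1/2}=\infty$ and that the minimal Jacobi operator is not self-adjoint. Then the negative eigenvalues $\lambda_j$ of each of its self-adjoint extensions satisfy $\sum_j|\lambda_j|^{-1/2}=\infty$.
\end{corollary}

\begin{proof}
In the limit circle case all extensions have simple discrete spectrum. Take $m\equiv1$ and $b(j,j+1)=b_j$. The path metric with edge lengths $(2b_j)^{-1/2}$ is intrinsic and complete. It remains to apply Theorem~\ref{th:discr} and Lemma~\ref{lem:almost}.
\end{proof}

\begin{remark}
The exponent is optimal in the discrete case too, but one question remains.
\begin{itemize}
\item[(i)] Let $a_j=0$ and $b_j=(j+1)^2$. By Berezanskii's theorem the corresponding moment problem is indeterminate, and by \cite{bs} its order equals the exponent of convergence of $(b_j)$, which is $1/2$. Hence $\sum_j|\lambda_j|^{-p/2}<\infty$ for all $p>1$. So Theorem~\ref{th:discr} fails for every Schatten class with exponent $p>1$.
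\item[(ii)] In contrast with Theorem~\ref{th:main}, the hypothesis of Theorem~\ref{th:discr} counts eigenvalues with multiplicity. We have not determined which sets $E$ can take the place of the thin sets on general weighted graphs.
\end{itemize}
\end{remark}

\appendix

\section{The Marchenko equation}\label{app}

The following construction is classical (see \cite[Chap.~3]{mar}). We include the proof because nothing is assumed here about the behavior of $F$ at $+\infty$. As in Section~\ref{sec:nec}, $L^2_-=\bigcup_aL^2(-\infty,a)$ and $\wh f(s)=\int f(x)\E^{sx}\rD x$.

\begin{theorem}\label{th:march}
Let $F\in C^\infty(\R)$ be real, with finite seminorms
\begin{align}\label{eq:semi}
\sup_{x\le a}\E^{-x}|F^{(m)}(x)|,\qquad a\in\R,\quad m\ge0 .
\end{align}
Suppose that $\mathfrak f[f]=\|f\|^2+\iint F(x+y)f(x)f(y)^\ast\rD x\,\rD y$ is positive for all nonzero $f\in L^2_-$. Then there are a real $V\in C^\infty(\R)$, solutions $\phi(\cdot,s)$ of $-\phi''+V\phi=-s^2\phi$ for $\re s\ge0$, and a linear bijection $W$ of $L^2_-$ with the following properties.
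\begin{itemize}
\item[(i)] $\mathfrak f[Wf]=\|f\|^2$ for all $f\in L^2_-$.
\item[(ii)] $\wh{Wf}(s)=\int f(x)\phi(x,s)\,\rD x$ for $f\in C_c^\infty(\R)$, and $|\phi(x,s)|\le C_a\E^{x\re s}$ for $x\le a$.
\item[(iii)] $V(x)$ and $\phi(x,s)$ are jointly continuous in $x$, $s$ and $F$, the last with respect to the seminorms \eqref{eq:semi}.
\end{itemize}
\end{theorem}

\begin{proof}
The operator $\mathbf F$ with kernel $F(x+y)$ is Hilbert--Schmidt in $L^2(-\infty,a)$. So $1+\mathbf F$ has a positive lower bound there, and the same bound holds in $L^2(-\infty,x)$ for all $x\le a$. Hence the equation
\begin{align}\label{eq:march}
K(x,y)+F(x+y)+\int_{-\infty}^xK(x,u)F(u+y)\,\rD u=0,\qquad y\le x,
\end{align}
has a unique solution $K(x,\cdot)\in L^2(-\infty,x)$, and this solution is real. Shifting $y$ and $u$ by $x$ turns \eqref{eq:march} into an equation in $L^2(-\infty,0)$ with kernel $F(2x+u+y)$, which depends smoothly on $x$. It follows that $K$ is smooth on $\{y\le x\}$, that each of its derivatives is $O(\E^{x+y})$ for $y\le x\le a$, and that $K$ depends continuously on $F$ in the corresponding weighted norms.

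Put $V(x)=2\frac{\rD}{\rD x}K(x,x)$. Apply $\partial_x^2-\partial_y^2$ to \eqref{eq:march} and integrate by parts twice. This shows that $K_{xx}-K_{yy}$ solves \eqref{eq:march} with the free term $F(x+y)$ replaced by $V(x)F(x+y)$. By uniqueness, $K_{xx}-K_{yy}=VK$. Consequently
\[
\phi(x,s)=\E^{sx}+\int_{-\infty}^xK(x,y)\E^{sy}\,\rD y
\]
solves $-\phi''+V\phi=-s^2\phi$. Define
\[
(Wf)(y)=f(y)+\int_y^\infty K(x,y)f(x)\,\rD x .
\]
Then (ii) and (iii) are clear.

In $L^2(-\infty,a)$ we have $W=1+\mathbf K^\ast$, where $\mathbf K$ is the Hilbert--Schmidt Volterra operator with kernel $K$. So $W$ is invertible there. By \eqref{eq:march}, the kernel of $(1+\mathbf K)(1+\mathbf F)-1$ vanishes for $y<x$, and so does the kernel of $\mathbf K^\ast$. Hence $(1+\mathbf K)(1+\mathbf F)(1+\mathbf K^\ast)-1$ is a self-adjoint Hilbert--Schmidt operator whose kernel vanishes for $y<x$. It is therefore zero, which proves (i).
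\end{proof}

\end{document}
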